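\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\probClust}{\textsc{$k$-Clustering}}
\newcommand{\probList}{\textsc{Centroid Listing}}
\newcommand{\defproblem}[3]{%
\begin{center}\fbox{\parbox{.93\textwidth}{#1\\[3pt]
\begin{tabular}{@{}p{.09\textwidth}p{.80\textwidth}@{}}
\emph{Input:} & #2\\ \emph{Task:} & #3
\end{tabular}}}\end{center}}

\title{Parameterized $k$-Clustering: Bet on the centroid!}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
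The \probClust{} problem asks whether a multiset of $n$ vectors in $\Z^d$ can be split into clusters $C_1,\dots,C_k$ with
\[
\sum_{i=1}^k\min_{c_i\in\R^d}\sum_{x\in C_i}\|x-c_i\|_p^p\le D.
\]
Fomin, Golovach and Simonov proved that for each $p\in(0,1]$ this can be decided in time $2^{\Oh(D\log D)}(nd)^{\Oh(1)}$. Their proof rests on Marx's algorithm for enumerating subhypergraphs of bounded fractional cover number. We give a short proof in which the hypergraph machinery is replaced by one weight update, analyzed with the inequality of arithmetic and geometric means. The new proof also improves the running time to $2^{\Oh(D)}(nd)^{\Oh(1)}$.
\end{abstract}

\section{Introduction}

For $p>0$ and vectors $x,y\in\R^d$, let
\[
\dist_p(x,y)=\sum_{j=1}^d|x[j]-y[j]|^p,
\]
and let $\dist_0(x,y)$ be the Hamming distance, which counts the coordinates $j$ with $x[j]\ne y[j]$. We study the following problem, whose case $p=1$ is \textsc{$k$-Median} in the $L_1$-norm.

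\defproblem{\probClust{} with distance $\dist_p$}
{A multiset $X$ of $n$ vectors from $\Z^d$, an integer $k\ge1$, and a number $D\ge 0$.}
{Decide whether $X$ has a partition into clusters $C_1,\dots,C_k$ such that $\sum_{i=1}^k\sum_{x\in C_i}\dist_p(x,c_i)\le D$ for some centroids $c_1,\dots,c_k\in\R^d$.}

For binary vectors and the Hamming distance, Fomin, Golovach and Panolan~\cite{FGP} solved the problem in time $2^{\Oh(D\log D)}(nd)^{\Oh(1)}$ by reducing it to \textsc{Consensus Patterns} and applying an algorithm of Marx~\cite{Marx}. Fomin, Golovach and Simonov~\cite{FGS} obtained the same bound for arbitrary integer vectors and every $p\in(0,1]$. They also showed that for $p=0$ and $p=\infty$ the problem is $\mathsf{W}[1]$-hard when parameterized by $D$. Later work treats Hamming clustering over a finite alphabet with size constraints~\cite{FGPu} and with outliers~\cite{BFGS}, again with a factor $2^{\Oh(D\log D)}$.

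The hard part of these results is to find the centroids. A centroid differs from a vector of its cluster in at most $D$ coordinates, but there are too many sets of $D$ coordinates to try them all. In~\cite{FGS}, the right set is described as an occurrence of a small hypergraph in a large one. The small hypergraph is sparsified with the Chernoff bound, all possibilities for it are tried, and their occurrences are listed by Marx's theorem on fractional edge covers. The algorithms of~\cite{FGP,FGPu} depend on that theorem as well.

\medskip\noindent\textbf{Our results and approaches.}
We give an elementary proof of the main theorem of~\cite{FGS}, with a better running time.

\begin{theorem}\label{thm:main}
For each fixed $p\in(0,1]$, \probClust{} with distance $\dist_p$ has a deterministic algorithm running in time $2^{\Oh(D)}(nd)^{\Oh(1)}$, and hence in time $2^{\Oh(D\log D)}(nd)^{\Oh(1)}$.
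\end{theorem}

As in~\cite{FGS}, the constant in the exponent of $2$ depends on $p$. We are not aware of an earlier single-exponential bound, even for binary vectors.

The algorithm first lists the possible centroids of all cheap clusters at once.

\defproblem{\probList{} with distance $\dist_p$}
{A multiset $X$ of $n$ vectors from $\Z^d$ and a number $D\ge0$.}
{Compute a \emph{centroid list} for $(X,D)$, that is, a set $L\subset\Z^d$ containing an optimal centroid of every cluster $C\subseteq X$ of cost at most $D$.}

Given such a list, color coding finishes the job. The new step is the construction of the list, and its idea is easiest to see for binary vectors. Guess the centroid bit by bit, and let the input vectors bet on the outcome. At every coordinate, each vector stakes half of its weight on its own bit. The next bit is drawn with probability proportional to the stakes, and the winners share the pot. A vector of the cluster loses at most $D$ times. On the other hand, whenever the correct bit is unlikely, at least half of the cluster collects a large payoff. Since the total weight is fixed, the correct bits cannot be very unlikely: the centroid is drawn with probability $\Omega(16^{-D}n^{-4})$. So it suffices to list the few strings that are this likely.

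Several ingredients are borrowed. The color coding reduction and the properties of centroids in Claim~\ref{claim:centroid} follow~\cite{FGP,FGS}. Recording where a centroid differs from one vector of its cluster goes back to~\cite{Marx,FGS}. A single list of centroids for all clusters is used in~\cite[Lemma~4]{FGPu}, where it comes from Marx's theorem. The betting rule is, up to rounding, the Soft-Bayes update of Orseau, Lattimore and Legg~\cite{OLL} with learning rate $1/2$, itself a form of the Prod algorithm~\cite{CMS}. Bounding a predictor's loss through the final weights of the experts is the standard argument of that area. Our contribution is to use this rule to enumerate centroids. Everything is proved below, except for the textbook construction of perfect hash families.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} reduces \probClust{} to \probList. In Section~\ref{sec:algorithm} we solve the latter problem and derive Theorem~\ref{thm:main}. Section~\ref{sec:open} ends the paper with some questions.

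\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $p\in(0,1]$ is fixed and $[t]=\{1,\dots,t\}$. The minimum of the empty set is $+\infty$.

\medskip\noindent\textbf{Cluster notation.}
A \emph{cluster} is a nonempty multiset $C$ of integer vectors. Its \emph{cost} is $\min_{c\in\R^d}\sum_{x\in C}\dist_p(x,c)$, and any minimizer $c$ is an \emph{optimal centroid}. Splitting a cluster never increases the total cost. We assume $k\le n$. Since a nonzero integer has absolute value at least one,
\begin{equation}\label{eq:hamming}
\dist_0(x,y)\le\dist_p(x,y)\qquad\text{for all }x,y\in\Z^d.
\end{equation}
Let $B$ be a nonempty multiset of vectors from $\{0,1\}^d$. We call $y\in\{0,1\}^d$ a \emph{majority vector} of $B$ if, for each $j\in[d]$, at least half of the vectors $b\in B$ have $b[j]=y[j]$. Such a vector minimizes $\sum_{b\in B}\dist_0(b,y)$, because it does so in each coordinate.

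\medskip\noindent\textbf{Complexity.}
Like the algorithm of~\cite{FGS}, ours has to add and compare $p$-th powers of integers, and we count these operations at unit cost. There is no other use of real numbers. For $p=1$ and rational $D$, our bounds also hold for bit operations, up to a factor polynomial in the input length.

For color coding~\cite{AYZ} we use the perfect hash families of Naor, Schulman and Srinivasan.

\begin{proposition}[\cite{NSS}]\label{prop:hash}
Given a set $V$ and a positive integer $T\le |V|$, one can construct in time $2^{\Oh(T)}|V|^{\Oh(1)}$ a family of maps $\chi\colon V\to[T]$ such that every $T$-element subset of $V$ is mapped bijectively by some member of the family.
\end{proposition}

\section{From \probClust{} to \probList}\label{sec:reduction}

Once the centroid is fixed, the cheapest vector of each color can be chosen independently. This gives the following reduction.

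\begin{theorem}\label{thm:reduction}
Given a centroid list $L$ for $(X,D)$, the instance $(X,k,D)$ of \probClust{} can be decided in time $2^{\Oh(D)}|L|(nd)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Let $V$ be the set of distinct vectors of $X$, and let $m(x)$ be the multiplicity of $x\in V$. We identify a subset of $V$ with the cluster formed by all copies of its elements. If $|V|\le k$, the answer is yes, so assume $r=|V|-k\ge1$. In any solution we may send all copies of a vector to the same nearest centroid, and then split clusters until there are $k$ of them. Thus the question is whether $V$ has a partition into $k$ nonempty parts of total cost at most $D$.

Consider such a partition. Each part $A$ has an optimal centroid in $L\subset\Z^d$, so by~\eqref{eq:hamming} it costs at least $|A|-1$. The numbers $|A|-1$ add up to $r$, so we may answer no if $r>D$. Moreover, the parts with $|A|\ge2$ have at most $2r$ elements in total, because $|A|\le 2(|A|-1)$ for each of them. Put $T=\min\{2r,|V|\}\le 2D$, and add singleton parts to these parts until exactly $T$ elements are covered. We obtain
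\begin{quote}
$(*)$\quad $T-r$ disjoint nonempty subsets of $V$, of total size $T$ and total cost at most $D$.
\end{quote}
Conversely, a family as in $(*)$, together with the other $|V|-T$ elements as singletons, is a solution with $|V|-r=k$ parts.

To test $(*)$, try every coloring $\chi$ from Proposition~\ref{prop:hash}. For each nonempty $S\subseteq[T]$ compute
\[
f(S)=\min_{c\in L}\ \sum_{i\in S}\ \min_{x\in\chi^{-1}(i)}m(x)\dist_p(x,c),
\]
and accept if $[T]$ has a partition into nonempty sets $S_1,\dots,S_{T-r}$ with $\sum_h f(S_h)\le D$. If we accept, the vectors attaining the inner minima, one for each color, form a family as in $(*)$. Conversely, if $A_1,\dots,A_{T-r}$ satisfy $(*)$, then some $\chi$ is bijective on their union. The sets $S_h=\chi(A_h)$ partition $[T]$, and $f(S_h)$ is at most the cost of $A_h$ because $L$ contains an optimal centroid of $A_h$.

The best partition has value $F_{T-r}([T])$, where
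\[
F_1=f\qquad\text{and}\qquad F_h(S)=\min_{\emptyset\ne S'\subsetneq S}\bigl(f(S')+F_{h-1}(S\setminus S')\bigr).
\]
This recurrence takes $\Oh(3^TT)$ steps per coloring, and the time bound follows.
\end{proof}

\section{The algorithm for distances with $p\in(0,1]$}\label{sec:algorithm}

\subsection{Listing majority vectors}

The following lemma takes the place of Marx's theorem.

\begin{lemma}\label{lem:majority}
Given a multiset $Y$ of $n$ vectors from $\{0,1\}^d$ and an integer $D\ge0$, one can list in time $16^D(nd)^{\Oh(1)}$ at most $(2^{D+1}n)^4$ binary vectors with the following property. Whenever $y$ is a majority vector of a nonempty $B\subseteq Y$ and $\sum_{b\in B}\dist_0(b,y)\le D|B|$, the vector $y$ is on the list.
\end{lemma}

\begin{proof}
We grow a tree of binary strings of length at most $d$. Each string $u$ in the tree has a probability $\mu(u)$ and assigns a positive integer weight $w_u(b)$ to each of the $n$ vectors $b\in Y$. The empty string has probability $1$ and all weights equal to $d$.

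Let $u$ have length $j-1<d$. For $a\in\{0,1\}$, let $q$ be the fraction of the total weight $W=\sum_{b\in Y} w_u(b)$ that is held by the vectors with $b[j]=a$. If $q>0$, then $ua$ is a child of $u$, with
\[
\mu(ua)=q\,\mu(u),\qquad
w_{ua}(b)=\begin{cases}
\bigl\lceil\bigl(\tfrac12+\tfrac1{2q}\bigr)w_u(b)\bigr\rceil&\text{if }b[j]=a,\\[3pt]
\bigl\lceil\tfrac12\,w_u(b)\bigr\rceil&\text{otherwise.}
\end{cases}
\]
Before rounding, the new total weight is $\frac12W+\frac1{2q}\cdot qW=W$. Rounding, which only serves to keep the numbers short, adds at most $n$. So the total weight starts at $nd$ and never exceeds $2nd$.

The algorithm explores the tree from the root, discards every string whose probability is below $\tau=(2^{D+1}n)^{-4}$, and outputs the surviving strings of length $d$. The probabilities on each level add up to one, so at most $1/\tau$ strings survive on each level. This gives the bounds on the size and the time. As $\mu$ does not increase along a branch, it remains to show that $\mu(y)\ge\tau$ for $y$ and $B$ as in the statement.

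In every coordinate some vector of $B$ agrees with $y$, so $y$ is a leaf of the full tree. Let $q_1,\dots,q_d\in(0,1]$ be the fractions along its branch, so that $\mu(y)=q_1\cdots q_d$. By the inequality of arithmetic and geometric means, $\frac12+\frac1{2q}\ge q^{-1/2}$. Hence every $b\in B$ satisfies
\[
2nd\ \ge\ w_y(b)\ \ge\ d\cdot2^{-\dist_0(b,y)}\prod_{j\,:\,b[j]=y[j]}q_j^{-1/2}.
\]
Divide by $d$ and take the geometric mean over $b\in B$. Each factor $q_j^{-1/2}\ge1$ occurs for at least half of the vectors $b$, and the average of $\dist_0(b,y)$ is at most $D$. Therefore
\[
2n\ \ge\ 2^{-D}\prod_{j=1}^dq_j^{-1/4}=2^{-D}\mu(y)^{-1/4},
\]
which is the inequality $\mu(y)\ge\tau$.
\end{proof}

\subsection{Listing centroids}

To pass from binary to integer vectors, we need two properties of centroids observed in~\cite{FGS}.

\begin{claim}\label{claim:centroid}
Every cluster $C$ has an optimal centroid $c\in\Z^d$ such that $c[j]=a$ whenever more than half of the vectors of $C$ have the value $a$ in coordinate $j$.
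\end{claim}

\begin{proof}
For each $j$ separately, we minimize $g(t)=\sum_{x\in C}|x[j]-t|^p$. This function is concave between consecutive values $x[j]$ and grows as $t$ moves away from their range. So one of these integers is a minimizer. Now suppose that more than half of the values equal $a$. Pair every other value $v$ with its own copy of $a$. Since $p\le1$, we have $|v-t|^p+|a-t|^p\ge|v-a|^p$, and summing over the pairs gives $g(t)\ge g(a)$ for all $t$.
\end{proof}

\begin{theorem}\label{thm:list}
\probList{} with distance $\dist_p$ is solvable in time $2^{\Oh(D)}(nd)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Rounding $D$ up, we may assume that it is an integer. For $z,x\in\Z^d$, let $\varphi_z(x)\in\{0,1\}^d$ have ones exactly in the coordinates where $x$ differs from $z$. For each $z\in X$, apply Lemma~\ref{lem:majority} to the multiset $\varphi_z(X)$. For each listed vector $y$ with at most $D$ ones, put into $L$ all $c\in\Z^d$ such that
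\begin{equation}\label{eq:candidates}
\dist_p(z,c)\le D\qquad\text{and}\qquad c[j]=z[j]\ \text{ whenever }\ y[j]=0.
\end{equation}

To see that $L$ is a centroid list, let $C\subseteq X$ be a cluster of cost at most $D$, let $c$ be its centroid from Claim~\ref{claim:centroid}, and fix any $z\in C$. Let $y$ be the majority vector of $\varphi_z(C)$ with ties resolved to $1$. If $y[j]=0$, then more than half of $C$ has the value $z[j]$ in coordinate $j$, and so $c[j]=z[j]$. As $z\in C$, we also have $\dist_p(z,c)\le D$, and~\eqref{eq:candidates} holds. Furthermore,
\[
\sum_{x\in C}\dist_0(\varphi_z(x),y)\ \le\ \sum_{x\in C}\dist_0(\varphi_z(x),\varphi_z(c))\ \le\ \sum_{x\in C}\dist_0(x,c)\ \le\ D.
\]
The first inequality holds because $y$ is a majority vector, the second because $x[j]=c[j]$ implies $\varphi_z(x)[j]=\varphi_z(c)[j]$, and the third by~\eqref{eq:hamming}. Hence $y$ is listed by Lemma~\ref{lem:majority}. The term $x=z$ of the first sum is the number of ones in $y$, which is thus at most $D$. So $c\in L$.

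For the running time, fix $z$ and $y$. Only $s\le D$ coordinates of $c$ are free in~\eqref{eq:candidates}. Trying at most $2D^{1/p}+1$ values in each of them already gives the bound $2^{\Oh(D\log D)}$. To count more carefully, let $K=\sum_{t\in\Z}2^{-|t|^p}$, a finite constant since $p>0$. The number of vectors satisfying~\eqref{eq:candidates} is at most
\[
\sum_{(t_1,\dots,t_s)\in\Z^s}2^{D-|t_1|^p-\dots-|t_s|^p}=2^DK^s\le(2K)^D.
\]
We generate them one coordinate at a time, abandoning a partial choice as soon as its distance from $z$ exceeds $D$. Every partial choice that is kept extends to a valid vector by copying the rest of $z$, so this takes time $2^{\Oh(D)}d^{\Oh(1)}$. Finally, there are at most $n(2^{D+1}n)^4$ pairs $(z,y)$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{mainagain}
For each fixed $p\in(0,1]$, \probClust{} with distance $\dist_p$ has a deterministic algorithm running in time $2^{\Oh(D)}(nd)^{\Oh(1)}$, and hence in time $2^{\Oh(D\log D)}(nd)^{\Oh(1)}$.
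\end{mainagain}

\begin{proof}
Theorem~\ref{thm:list} computes a centroid list of size $2^{\Oh(D)}(nd)^{\Oh(1)}$. Apply Theorem~\ref{thm:reduction} to this list.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

The proof shows where each end of the range $(0,1]$ matters. For $p=0$, Lemma~\ref{lem:majority} still locates the coordinates in which the centroid differs from $z$. What fails is the enumeration of the values in these coordinates, in agreement with the hardness result of~\cite{FGS}. For $p>1$, a majority no longer determines a coordinate of the centroid. Our method therefore does not address the question from~\cite{FGS} of whether \probClust{} is fixed-parameter tractable in $D$ for $p\in(1,\infty)$.

We have made no attempt to optimize constants. How small can the factors $16^D$ and $n^4$ in Lemma~\ref{lem:majority} be made? It would also be interesting to know whether the lemma leads to single-exponential algorithms for clustering with size constraints~\cite{FGPu}.

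\end{document}
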